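# Composite Fermions and Quiver Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear relations between composite fermion wave functions after projection to the lowest Landau level. On the sphere, we treat electrons in the Jain–Kamilla projection at every flux, and bosons in the direct projection at positive effective flux. The bands of fixed composite fermion energy are resolved by an explicit Koszul complex, and their $SU(2)$ characters are sums over partitions with a staircase 2-core. In the disk, the bands are counted by parking functions. The main tool is a degeneration of projective space to a Lagrangian complete intersection in a quiver variety of affine type $A_1$.

## 1. Introduction

### 1.1. Overview

Jain's **composite fermion** construction [J] is the standard source of trial wave functions for the fractional quantum Hall effect. It turns a state of $N$ free fermions, which may occupy any Landau levels, into a state of $N$ particles in the lowest Landau level. The construction is far from injective, and we describe its kernel one energy at a time.

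Let $V_d$ be the space of binary forms of degree $d$ in $u,v$. It is the representation of $SL_2$ of spin $d/2$, and is zero if $d<0$. The particles are points $p_i=(u_i,v_i)$ of the sphere $\mathbb P^1$, and we write
$$\Delta=\prod_{i<j}(u_iv_j-u_jv_i),\qquad J_i=\prod_{j\ne i}(u_iv_j-u_jv_i).$$
Fix an integer $s$, the **effective flux**. The **orbitals of level** $n\ge0$ form a copy of $V_{|s|+2n}$. It is spanned by the $SL_2$-translates of the operator $v^{s+n}\partial_u^n$ if $s\ge0$, and of $v^n\partial_u^{n-s}$ if $s\le 0$. To orbitals $P_1,\dots,P_N$ one associates the states
$$\Psi^F=\det\big((P_lJ_i)(p_i)\big)_{l,i}\in\Lambda^NV_{2N-2+s},$$
$$\Psi^B=\sum_{w\in S_N}\operatorname{sgn}(w)\,P_{w(1)}(p_1)\cdots P_{w(N)}(p_N)\,\Delta\in\operatorname{Sym}^NV_{N-1+s}.$$
The first describes electrons carrying two vortices, in the **Jain–Kamilla projection** ([JK], and [MS] for $s<0$). The second describes bosons carrying one vortex, in the **direct projection**.

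In either model, let $F_K$ be the span of the states whose levels add up to at most $K$. The quotient
$$\mathrm{gr}_K=F_K/F_{K-1}$$
is the **band** of energy $K$. The counting problem asks for these representations of $SL_2$, and for the relations that define them.

Dev and Jain [DJ] observed that the first excited band at filling $1/3$ lacks the expected multiplet of spin one. Wu and Jain [WJ] found many more missing states in the next band. Balram, Wójs and Jain [BWJ] proposed exclusion rules for excitons across at most three levels, and checked them by computer for up to 18 particles. Their rules overcount in two cases at and below filling $1/3$, and they left open both the origin of the rules and the exceptional behavior of $1/3$. For bosons in the disk, Meyer, Liabøtrø and Viefers [MLV] found the relations between compact states of minimal energy, and most of those in higher bands. Bases for the subclass of simple states were constructed in [LM1, LM2].

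To state the answer, let $S=T^*\mathbb P^1$, and let $y\in H^0(S,\mathcal O(-2))$ be the fiber coordinate. For $d\geq 0$ put
$$M_d=H^0(S,\mathcal O(d))=\bigoplus_{n\ge0}V_{d+2n}\,y^n,$$
graded by the degree in $y$. For $s\ge 0$, taking symbols identifies the space of orbitals with $M_s$. Let
$$C_k\subset\operatorname{Sym}^kM_{s+2}\otimes\Lambda^{N-k}M_s$$
consist of those sections $\Phi(z_1,\dots,z_N)$ on $S^N$ which vanish whenever two of the points coincide. Thus $C_0=\Lambda^NM_s$ is the space of free fermion states, while $C_k$ describes a mixture of bosons and fermions with a hard core. Define $\partial:C_k\to C_{k-1}$ by multiplying with $y_k$ and antisymmetrizing in $z_k,\dots,z_N$. This map raises the degree by one.

**Theorem 1.1.** *(a) For $s\ge1$, in both models, we have an exact sequence*
$$0\to C_N\xrightarrow{\partial}\cdots\xrightarrow{\partial}C_1\xrightarrow{\partial}C_0\to\bigoplus_K\mathrm{gr}_K\to0. \tag{1.1}$$
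*The last map is the composite fermion construction, where in the fermionic model the orbitals of level $n$ are rescaled by $n+1$.*

*(b) For $2-N\le s\le0$, the fermionic band of energy $K$ is isomorphic to the bosonic band of energy $K-N'$, for $N'=N+s-1$ particles at effective flux $2-s$.*

For smaller $s$ there is at most one fermionic state. So all fluxes are covered, including the Jain fractions $n/(2n\pm1)$ and the Fermi sea at $s=0$.

The resolution leads to a closed formula. Write the boxes of a partition $\lambda$ as pairs $(a,b)$ with $a,b\ge0$, and measure arms in the direction of $a$. Let $\delta_s$ be the staircase $\{a+b<s\}$. Put $[k]=(q^k-q^{-k})/(q-q^{-1})$, so that $\operatorname{ch}V_d=[d+1]$, and define
$$\chi_e=\sum_{n\geq 0}\ \sum_{\substack{(a,b)\in\lambda\\ a+b=s+e+2n}}q^{a-b}t^n\quad(e=0,1),\qquad \chi=[s-1]\chi_0-[s-2]\chi_1 .$$

**Theorem 1.2.** *For $s\ge1$, in both models,*
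$$\sum_Kt^K\operatorname{ch}\mathrm{gr}_K=\sum_\lambda\frac{\prod_{m\in\chi_0}m\ \prod_{m\in\chi}(1-tm)}{\prod_{\square}\big(1-q^{h}t^{(\mathrm{arm}-\mathrm{leg}+1)/2}\big)\big(1-q^{-h}t^{(\mathrm{leg}-\mathrm{arm}+1)/2}\big)}.$$
*The sum is over partitions of size $|\delta_s|+2N$ with 2-core $\delta_s$, and $\square$ runs over the boxes of even hook length $h$. Each of $\chi_0$ and $\chi$ is a sum of $N$ monomials $m$.*

For example, when $N=2$ and $s=1$, the five terms add up to $1+t[5]$. The lowest bands can be written more simply. Let $A_K$ be the degree $K$ part of $\Lambda^NM_s$, and let $K_0$ be the least degree that occurs.

**Corollary 1.3.** *Let $s\ge1$. In the representation ring of $SL_2$, we have $\mathrm{gr}_{K_0}=A_{K_0}$ and*
$$\mathrm{gr}_{K_0+1}=A_{K_0+1}-\begin{cases}V_2\,A_{K_0}&\text{if }N\ge s+1,\\ V_{s+3-N}\,\Lambda^{N-1}V_{s-1}&\text{if }N\le s.\end{cases}$$
*If $s\ge2$ and $N=n(s+n)$, so that exactly $n$ levels are filled, then*
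$$\mathrm{gr}_{K_0+2}=A_{K_0+2}-V_4+V_2-\begin{cases}V_2\,A_{K_0+1}&\text{if }n\ge2,\\ V_3\,V_{s-1}\,V_{s+2}&\text{if }n=1.\end{cases}$$

The last formula accounts for the exceptional behavior of filling $1/3$, which is the case $n=1$. For $(N,s)=(7,6)$, it gives the spins $0,1,2,\dots$ the multiplicities
$$2,2,5,4,7,5,7,5,6,3,3,1,1,$$
in agreement with [WJ, Table I]. For $(N,s)=(18,3)$, it removes $1,1,4,3,3,3,3,3,2,1$ multiplets, in agreement with [BWJ, Section IV].

In the disk, the orbitals are $x^a\partial^n$ and $\Delta=\prod_{i<j}(x_i-x_j)$. Here we may allow the bosons $r$ internal components. Their states of energy at most $K$ are the symmetric tensors in $I_K\otimes(\mathbb C^r)^{\otimes N}$, where $I_K$ is the ideal generated by the derivatives of $\Delta$ of order at most $K$. Consider the ring
$$\mathcal R=\mathbb C[x_1,y_1,\dots,x_N,y_N]\Big/\Big(\sum_ix_i^ay_i^b\ :\ a\ge0,\ b\ge1\Big),$$
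and now let $q$ and $t$ record the degrees in $x$ and $y$.

**Theorem 1.4.** *The map $x^\alpha y^\beta\mapsto x^\alpha\partial^\beta\Delta$ induces an isomorphism $\operatorname{sgn}\otimes\mathcal R\cong\bigoplus_KI_K/I_{K-1}$. The Frobenius series of $\mathcal R$ is*
$$\nabla e_N\Big[\frac X{1-q}\Big]=\sum_{\text{parking functions }\pi}\frac{t^{\operatorname{area}\pi}\,q^{\operatorname{dinv}\pi}}{(q;q)_{\operatorname{touch}\pi}}\,\mathsf F_{\operatorname{ides}\pi}.$$
*For spinless bosons, and for electrons in the Jain–Kamilla projection, the bands form the alternating part of $\mathcal R$. Its Hilbert series is*
$$\sum_{N_0+N_1+\dots=N}\frac{t^{\sum iN_i}\,q^{\sum\binom{N_i}2}}{(q;q)_{N_0}}\prod_{i\ge1}\binom{N_{i-1}+N_i-1}{N_i}_q,$$
*summed over compositions of $N$ into positive parts.*

Our notation for symmetric functions follows [Hag]. In particular, $\mathsf F$ is a fundamental quasisymmetric function, and $\operatorname{touch}\pi$ counts the returns of $\pi$ to the diagonal.

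Multiplying by further powers of $\Delta$ after projection does not change any of these counts. We prove nothing about the direct projection of electrons, which was used in [WJ] and differs from the Jain–Kamilla projection at high energy [GJ]. Nor do we treat bosons with $s\le0$ on the sphere.

Our strategy is modeled on Haiman's use of a Koszul resolution and a vanishing theorem to compute diagonal harmonics [H]. The passage from filtered modules to Lagrangians in Hilbert schemes was developed by Gordon and Stafford [GS]. On the sphere, the relevant line bundle is in general not nef on the Hilbert scheme of $S$, so we work on a birational model which depends on $s$. The vanishing theorem there follows from [T, HL], by a weight estimate of the kind used in [SV].

The rest of this section fixes notation. Section 2 introduces the quiver variety, Section 3 proves Theorem 1.1, and Section 4 proves the counting formulas. Five technical statements are labeled as Exercises, and all of them are proved in Section 5.

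### 1.2. Basic notions on differential operators

Our convention for symbols is $\partial_u\mapsto vy$ and $\partial_v\mapsto-uy$. The symbol of an operator of order $n$ from $\mathcal O(a)$ to $\mathcal O(a+e)$ lies in $V_{e+2n}y^n$. When $s\geq 0$, the orbitals of level at most $n$ therefore span all operators of order at most $n$ which raise the degree by $s$.

Consider the form $f=\prod_j(v_ju-u_jv)\in V_N$. By the Leibniz rule,
$$(v^{a-1}\partial_u^{m+1}f)(p_i)=(m+1)\,(v^a\partial_u^mJ_i)(p_i)\qquad(a\ge1).\tag{1.2}$$
Assume $s\ge1$. By equivariance, the rescaled orbital with symbol $h$ contributes the row $(Tf)(p_i)$ to $\Psi^F$, where $T:V_N\to V_{N+s-2}$ has symbol $yh$. Operators $T$ of order zero contribute nothing, since $f(p_i)=0$.

If $g_1,\dots,g_{s-1}$ is a basis of $V_{s-2}$, then
$$\det\big((T_lf)(p_i)\big)=\text{const}\cdot\Delta\cdot\det(T_1f,\dots,T_Nf,fg_1,\dots,fg_{s-1}),\tag{1.3}$$
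where the last determinant is taken in $V_{N+s-2}$. Indeed, both sides are alternating multilinear functions of the classes of $T_lf$ modulo $f$. One compares them on $1,x,\dots,x^{N-1}$, with $x=u/v$.

Dividing by $\Delta$ identifies $\Lambda^NV_{2N-2+s}$ with the forms of degree $N+s-1$ in $f$. So we regard the fermionic $F_K$ as a filtration on
$$H^0\big(\mathbb P(V_N),\mathcal O(N+s-1)\big).$$

### 1.3. Basic notions on quotients

Let a reductive group $G$ act linearly on a vector space $R$, and let $\theta$ be a rational character. A point is **semistable** if $\langle\theta,\lambda\rangle\ge0$ for every cocharacter $\lambda$ under which it has a limit at $0$. For a representation $U$, let $|U|_\lambda$ be the sum of the absolute values of its negative $\lambda$-weights.

We use the **quantization theorem** ([T], [HL, Theorem 3.29]) in the following form. Suppose that for every $\lambda$ with $\langle\theta,\lambda\rangle<0$, all $\lambda$-weights of a representation $W$ are smaller than $|R|_\lambda-|\mathfrak g|_\lambda$. Then
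$$H^m(R^{ss},\mathcal O\otimes W)^G=0\qquad\text{for all }m>0.\tag{1.4}$$

## 2. The Quiver Variety

### 2.1. Definition and vanishing

We assume $s\ge1$ until Section 3.4. Let $B_0=\mathbb C^{N+1}$, $B_1=\mathbb C^N$ and $G=GL(B_0)\times GL(B_1)$. Let $R$ be the space of quadruples $(\xi,\eta,i,j)$, where $\xi,\eta$ are endomorphisms of $B_0\oplus B_1$ which exchange the summands, $i\in B_0$ and $j\in B_0^\vee$. We impose the moment map equation
$$[\xi,\eta]+i\otimes j=\varepsilon\kappa,\qquad \kappa=N\cdot\mathrm{Id}_{B_0}-(N+1)\cdot\mathrm{Id}_{B_1},\tag{2.1}$$
where $\varepsilon\in\mathbb C$ is a variable. Taking the trace gives $j(i)=0$.

We write characters of $G$ as pairs of exponents of $\det B_0$ and $\det B_1$. Set
$$\theta_s=(s-1,\,2-s),\qquad\theta=(1-\rho)\theta_s+\rho\,\theta_{s+1},\qquad \rho=\frac1{N+2}.$$
On dimension vectors, this gives
$$\theta(d_0,d_1)=(s-1+\rho)(d_0-d_1)+d_1 .$$
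A quadruple is semistable if and only if $\theta\ge0$ on the subrepresentations killed by $j$, and $\theta\le0$ on the quotients by subrepresentations containing $i$.

Since $\theta$ is nonzero on every nonzero $(d_0,d_1)\le(N+1,N)$, the group $G$ acts freely on $R^{ss}$, and the moment map is a submersion there. The semistable solutions of (2.1), modulo $G$, thus form a smooth family
$$\varepsilon:\mathfrak X\to\mathbb C .$$
Its zero fiber $X$ is a Nakajima quiver variety [N]. It is symplectic of dimension $2N$, and connected by [CB, Introduction].

The group $SL_2$ acts on $(\xi,\eta)$ as it does on $(u,v)$. We grade $\mathfrak X$ by giving degree one to $j$, to $\varepsilon$, and to the blocks $B_0\to B_1$ of $\xi$ and $\eta$. Semistability forces $i\neq0$, so we have bundles
$$E=B_0/\mathcal O\cdot i,\qquad L=(\det B_0)^{s-1}\otimes(\det B_1)^{2-s}$$
of ranks $N$ and $1$.

**Exercise 2.1.** If $\langle\theta,\lambda\rangle<0$, then all $\lambda$-weights of $\Lambda^m\mathfrak g\otimes\Lambda^kB_0\otimes L$ are smaller than $|R|_\lambda-|\mathfrak g|_\lambda$, for all $m$ and $k$.

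**Proposition 2.2.** *The bundles $\Lambda^kE\otimes L$ have no higher cohomology on $X$ or on $\mathfrak X$.*

*Proof.* On the semistable locus, the equations (2.1) are resolved by a Koszul complex with terms $\Lambda^m\mathfrak g$. By (1.4) and Exercise 2.1, the bundles $\Lambda^kB_0\otimes L$ have no higher cohomology. We conclude by induction on $k$, using
$$0\to\Lambda^{k-1}E\to\Lambda^kB_0\to\Lambda^kE\to0.\qquad∎$$

### 2.2. Comparison with the Hilbert scheme

Note that $\operatorname{Spec}M_0=\mathbb C^2/\pm1$, and let $Y$ be its $N$-th symmetric power. Let $Y^\circ\subset Y$ consist of the cycles of $N$ distinct points, together with the cycles which avoid the origin and have one double point and no other multiple points. Its complement has codimension at least four.

Let $H^\circ$ be the preimage of $Y^\circ$ in the Hilbert scheme of $N$ points on $S$. It carries the tautological bundles $\mathcal O(d)^{[N]}$.

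**Exercise 2.3.** Let $X'$ be a smooth connected symplectic variety of dimension $2N$, projective over $Y$. Then any morphism $H^\circ\to X'$ over $Y$ is an open immersion, with complement of codimension at least two. If such a morphism exists, the fibers of $X'\to Y$ have dimension at most $N$.

**Proposition 2.4.** *The covector $j$ vanishes on $X$. There is a projective morphism $X\to Y$, and a morphism $H^\circ\to X$ over $Y$ under which*
$$B_1=\mathcal O(1)^{[N]},\qquad E=\mathcal O(2)^{[N]},\qquad L=\det\mathcal O(s)^{[N]}.$$
*Moreover, $H^0(X,\Lambda^kE\otimes L)=C_k$.*

*Proof.* For a subscheme $\Gamma\in H^\circ$, put
$$B_1=H^0(\mathcal O(1)|_\Gamma),\qquad B_0=\mathbb Ci\oplus H^0(\mathcal O(2)|_\Gamma),\qquad j=0.$$
Let $\xi$ send $i$ to $u$, multiply $B_1$ by $u$, and multiply the second summand of $B_0$ by $uy$. Define $\eta$ in the same way with $v$. These operators commute.

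At most one point of $\Gamma$ lies on the zero section, so $M_1$ and $M_2$ surject onto the above spaces of sections. Hence $i$ generates the representation. A general linear combination of $\xi$ and $\eta$ is injective on $B_1$, so every subrepresentation has $d_0\ge d_1$, and therefore $\theta\ge0$. The quadruple is thus semistable.

The resulting map $H^\circ\to X$ is generically injective, because the traces of even polynomials in $\xi,\eta$ recover the cycle of $\Gamma$. Its image is therefore dense, and so $j=0$ on all of $X$. Consequently $\xi$ and $\eta$ commute on $X$, and $M_0=\mathbb C[\xi,\eta]^{\rm even}$ acts on $B_1$. The support of this module defines $X\to Y$. The $G$-invariant functions are generated by traces of closed paths and by expressions involving $j$ [LP]. All of them are pulled back from $Y$, so $X\to Y$ is projective.

The formula for $L$ is clear for $s=1$. For $s\ge2$ it follows from the exact sequence
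$$0\to V_{s-3}\otimes\mathcal O(1)\to V_{s-2}\otimes\mathcal O(2)\to\mathcal O(s)\to0.\tag{2.2}$$

By Exercise 2.3, we may compute sections on $H^\circ$. This variety is the quotient by $S_N$ of the blow-up, along the diagonals, of an open subset of $S^N$ whose complement has codimension at least two. Away from the diagonals, a section of $\Lambda^kE\otimes L$ has one component $\Phi_I$ for each $k$-element subset $I$ of the points. These are determined by $\Phi=\Phi_{\{1,\dots,k\}}$, which lies in $\operatorname{Sym}^kM_{s+2}\otimes\Lambda^{N-k}M_s$ by Hartogs' theorem.

It remains to examine the exceptional divisor $e=0$ over $z_1=z_2$. There $\mathcal O^{[2]}$ pulls back to the pairs of functions which are congruent modulo $e$, and its determinant is generated by $e$. Regularity therefore means the following:

- $\Phi_I$ is divisible by $e$ if $I$ contains neither of $1,2$, and by $e^2$ if it contains both;
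- two components related by exchanging $1$ and $2$ are $e$ times a congruent pair.

The transposition of $1$ and $2$ negates $e$ and fixes the divisor pointwise. In view of the symmetries of the $\Phi_I$, these conditions say precisely that each $\Phi_I$ vanishes at $z_1=z_2$. ∎

We normalize the grading on $L$ to agree with the degree in $y$. The grading on $E$ then exceeds the degree in $y$ by one.

## 3. The Resolution

### 3.1. A degeneration of projective space

Since $j$ vanishes on the smooth divisor $X=\{\varepsilon=0\}$, we may write
$$j=\varepsilon\sigma .$$
We have $\sigma(i)=0$, so $\sigma$ is a section of $E^\vee$ on $\mathfrak X$. Let $\mathfrak Z$ be its zero scheme, and let $Z=\mathfrak Z\cap X$.

**Proposition 3.1.** *The scheme $\mathfrak Z$ has codimension $N$ and is flat over $\mathbb C$. Its fiber at $\varepsilon=1$ is $\mathbb P(V_N)$, on which $L=\mathcal O(N+s-1)$. On $H^\circ$, we have $\sigma(\varphi)=-\operatorname{tr}(y\varphi)$.*

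*Proof.* Let $\zeta$ be a linear combination of $\xi$ and $\eta$, and let $k\ge1$. The trace of $\zeta^{2k}[\xi,\eta]$ is zero, and $\zeta^{2k}$ has equal traces on $B_0$ and $B_1$. So (2.1) yields
$$\sigma(\zeta^{2k}i)=-\operatorname{tr}_{B_1}\zeta^{2k}.$$
The elements $\zeta^{2k}i$ span $M_2$, which proves the last assertion. Their traces generate the ideal of the origin in $Y$. Hence $Z$ lies in a single fiber of $X\to Y$, and $\dim Z\le N$ by Exercise 2.3.

At $\varepsilon=1$, the equation $\sigma=0$ means $j=0$, and (2.1) becomes $[\xi,\eta]=\kappa$. One solution is
$$B_0=V_N,\quad B_1=V_{N-1},\qquad(\xi,\eta)|_{B_1}=(u,v),\qquad(\xi,\eta)|_{B_0}=(-\partial_v,\partial_u).\tag{3.1}$$
Every solution is a simple representation, because $\kappa$ must have trace zero on a subrepresentation. The vector $(N+1,N)$ is a real root, so by [CB, Theorem 1.2] the solutions form a reduced irreducible variety of dimension $\dim G-1$. Every orbit has this dimension, so there is only one.

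Any $i=f\neq 0$ gives a semistable quadruple. The fiber is therefore $\mathbb P(V_N)$, and $L$ has degree $(s-1)(N+1)+(2-s)N=N+s-1$ on it. All fibers with $\varepsilon\ne0$ are isomorphic by the grading. Thus $(\sigma,\varepsilon)$ is locally a regular sequence, which proves the remaining claims. ∎

### 3.2. Electrons

*Proof of Theorem 1.1(a) for $\Psi^F$.* The Koszul complex of $\sigma$ resolves $\mathcal O_Z$ on $X$, and $\mathcal O_{\mathfrak Z}$ on $\mathfrak X$. We tensor it with $L$ and take sections. By Propositions 2.2, 2.4 and 3.1, we obtain an exact sequence
$$0\to C_N\to\dots\to C_0\to H^0(Z,L)\to0,\tag{3.2}$$
whose differentials are nonzero multiples of $\partial$. We also learn that $H^0(\mathfrak X,L)$ surjects onto $\mathbf M=H^0(\mathfrak Z,L)$, and that $H^1(\mathfrak Z,L)=0$.

It follows that $\mathbf M$ is a graded torsion-free $\mathbb C[\varepsilon]$-module with
$$\mathbf M/\varepsilon\mathbf M=H^0(Z,L),\qquad\mathbf M/(\varepsilon-1)\mathbf M=H^0\big(\mathbb P(V_N),\mathcal O(N+s-1)\big).$$
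The images $G_K$ of the graded pieces $\mathbf M_K$ in the latter space form an exhaustive filtration, whose associated graded space is $H^0(Z,L)$. We must identify $G_K$ with $F_K$.

Suppose first that $s\ge2$. Consider the following map of bundles on $\mathfrak X$, whose source has rank $N$ less than its target:
$$\phi:(V_{s-3}\otimes B_1)\oplus V_{s-2}\to V_{s-2}\otimes B_0,$$
$$(g\otimes b,\ g')\mapsto ug\otimes\eta b-vg\otimes\xi b+g'\otimes i .$$
Write an element $h\in M_s$ of degree $n$ as $\sum g\cdot w(u,v)\,y^n$, with $g\in V_{s-2}$ and $w$ monomials of degree $2n+2$. Choose an ordering of each monomial, and put
$$\gamma_h=\sum g\otimes w(\xi,\eta)\,i .$$
Adjoining the columns $\gamma_{h_1},\dots,\gamma_{h_N}$ to $\phi$ gives a square matrix. Its determinant $D(h_1,\dots,h_N)$ is a section of $L$ of degree $\sum\deg h_l$.

When $s=1$, write instead $h=w(u,v)y^n$ and $\gamma_h=w(\xi,\eta)i\in B_1$, and let $D=\det(\gamma_{h_1},\dots,\gamma_{h_N})$.

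On $H^\circ$, the cokernel of $\phi$ is $\mathcal O(s)^{[N]}$ by (2.2), and $\gamma_h$ maps to $h$. So $D$ restricts to $h_1\wedge\dots\wedge h_N\in C_0$, and these restrictions span $H^0(X,L)$. The graded module $H^0(\mathfrak X,L)$ is bounded below, since $\mathfrak X$ is projective over a nonnegatively graded affine variety. Hence the sections $D$ generate it over $\mathbb C[\varepsilon]$, and $G_K$ is spanned by the $D$ of degree at most $K$.

On $\mathbb P(V_N)$, formula (3.1) identifies the cokernel of $\phi$ with $V_{N+s-2}/fV_{s-2}$. The element $\gamma_h$ maps to $Tf$, where $T=\sum g\cdot w(\xi,\eta)$ has order $n+1$ and symbol $yh$. The same holds for $s=1$, with $B_1=V_{N-1}$ in place of the cokernel.

By Section 1.2, the section $D$ thus restricts to a constant times the state with orbitals $h_1,\dots,h_N$, plus states of lower energy. Induction on $K$ gives $G_K=F_K$, and turns (3.2) into (1.1). ∎

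### 3.3. Bosons

We will lift the elements of $C_1$ to operators which annihilate $\Delta$. Such lifts are explicit on an affine chart, and a cohomology vanishing allows us to glue them.

Let $\mathbb P=\operatorname{Sym}^N\mathbb P^1$. It is covered by the charts $\operatorname{Sym}^N(\mathbb P^1\setminus p)$. The definition of $C_1$ makes sense over open subsets of $\mathbb P$, and gives a graded sheaf $\mathcal C$ with $H^0(\mathcal C)=C_1$. Let $M_s^{>0}$ be the part of $M_s$ of positive degree.

**Exercise 3.2.** We have $H^1(\mathbb P,\mathcal C)=0$, and as graded representations of $SL_2$,
$$C_1\cong\bigoplus_{j=0}^sM_{s+2-j}\otimes\Lambda^jV_{s-1}\otimes\Lambda^{N-1-j}M_s^{>0}.\tag{3.3}$$
On a chart, the sections of $\mathcal C$ are spanned by products $\varphi(z_1)\,\omega(z_1,\dots,z_N)$ of polynomials, with $\omega$ alternating.

Let $\Omega_i$ be the cotangent bundle of the $i$-th copy of $\mathbb P^1$. Let $\nabla_i$ be the derivative in $p_i$, conjugated by $\Delta$. It annihilates $\Delta$, and on a chart it equals
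$$\nabla_i=\partial_i-\sum_{j\ne i}\frac1{x_i-x_j}.$$
Consider tuples $Q=(Q_1,\dots,Q_N)$ of differential operators
$$Q_i:\mathcal O(N-1)^{\boxtimes N}\otimes\Omega_i\to\mathcal O(N-1+s)^{\boxtimes N},$$
with poles allowed on the diagonals, such that $w\cdot Q_i=\operatorname{sgn}(w)Q_{w(i)}$ for all $w\in S_N$. Let $\mathcal E$ be the sheaf on $\mathbb P$ of those tuples for which
$$\sum_iQ_i\circ\nabla_i\qquad\text{and}\qquad\sum_iQ_i\circ\varphi(p_i)$$
have no poles, for every local 1-form $\varphi$ on $\mathbb P^1$. It is filtered by the order of operators.

**Exercise 3.3.** Taking the symbol of $Q_1$ gives an isomorphism $\operatorname{gr}\mathcal E\cong\mathcal C$.

*Proof of Theorem 1.1(a) for $\Psi^B$.* By Exercises 3.2 and 3.3, every filtered piece of $\mathcal E$ has vanishing $H^1$. Hence any $\Phi\in C_1$ of degree $K-1$ lifts to a global section $Q$ of $\mathcal E$ of order $K-1$.

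The operator $\sum Q_i\circ\nabla_i$ is global, regular and alternating, so it is a combination of antisymmetrized products of orbitals. It has order at most $K$, its symbol is a nonzero multiple of $\partial\Phi$, and it annihilates $\Delta$. Therefore the state attached to $\partial\Phi$ lies in $F_{K-1}$, and we obtain a surjection
$$C_0/\partial C_1\twoheadrightarrow\bigoplus_K\mathrm{gr}_K .\tag{3.4}$$

By the Clebsch–Gordan rule, the orbitals span $\operatorname{Hom}(V_{N-1},V_{N-1+s})$. Moreover, $\Delta$ is the wedge of a basis of $V_{N-1}$. Taking each $P_l$ to kill all basis vectors except the $l$-th, we see that the states span $\operatorname{Sym}^NV_{N-1+s}$.

So the target of (3.4) has dimension $\binom{2N+s-1}N$. By the fermionic case, the source has the same dimension. Thus (3.4) is an isomorphism, and the rest of (1.1) is exact by (3.2). ∎

### 3.4. Reverse flux

*Proof of Theorem 1.1(b).* Put $d=N+s-2$. By (1.2), an orbital of level $n\ge1$ contributes a row $(Tf)(p_i)$, with $T$ in the summand $V_{|s|+2n}$ of $\operatorname{Hom}(V_N,V_d)$. Any $d+2$ such rows are dependent.

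A nonzero state therefore contains all $1-s$ orbitals of level zero, and exactly $d+1=N'$ others. It is alternating and multilinear in $T_1f,\dots,T_{N'}f\in V_d$. Comparing degrees in the $p_i$, we find that it equals
$$c\,\Delta\cdot\det(T_1f,\dots,T_{N'}f)\tag{3.5}$$
for a constant $c$ independent of the $T_l$.

We claim that $c\neq0$. By the Clebsch–Gordan rule, the orbitals span $\operatorname{Hom}(V_{N-1},V_{N-1+s})$. So we may take for rows the coefficients of the form $J_i$, multiplied by $g(p_i)$ for a fixed nonzero $g\in V_{N-1+s}$. Their determinant is nonzero.

Now identify each $V_m$ with its dual. The determinant in (3.5) is then the bosonic state attached to the transposes $T_l^t:V_{N'-1}\to V_N$. Its effective flux is $N-d=2-s$, and the level of each orbital drops by one. ∎

## 4. Counting States

### 4.1. Fixed points

*Proof of Theorem 1.2.* Let $\mathfrak m=(\xi,\eta)\subset\mathbb C[\xi,\eta]$. Let $X'$ be the variety of ideals $\mathfrak a$, stable under $\pm1$, whose quotient is the sum of $\mathbb C[\xi,\eta]/\mathfrak m^s$ and $N$ regular representations of $\{\pm1\}$. This is a Nakajima quiver variety, so it is smooth, connected and symplectic. Its dimension is $2N$.

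Identify $\mathfrak m^s=M_s\oplus M_{s+1}$. Sending $\Gamma$ to the sections which vanish on it defines a map $H^\circ\to X'$ with dense image. Hence $\mathfrak a\subset\mathfrak m^s$ throughout $X'$, and
$$\mathfrak m^s/\mathfrak a=\mathcal V_0\oplus\mathcal V_1,$$
where $\mathcal V_e$ is a rank $N$ quotient of $M_{s+e}$ which extends $\mathcal O(s+e)^{[N]}$. The support of $\mathcal V_0$ makes $X'$ projective over $Y$, so Exercise 2.3 applies.

The line bundles $\det\mathcal V_e$ are globally generated, and their product is ample. Therefore $(\det\mathcal V_0)^{1-\rho}(\det\mathcal V_1)^{\rho}$ is ample, and it agrees with $\theta$ on $H^\circ$. It follows that $X$ and $X'$ are the Proj of the same graded ring. Thus $X\cong X'$ equivariantly, with $L=\det\mathcal V_0$.

If $s=1$, then $E=\mathcal V_1$. If $s\ge2$, we use the dual of (2.2), suitably twisted:
$$0\to\mathcal O(2)\to V_{s-2}\otimes\mathcal O(s)\to V_{s-3}\otimes\mathcal O(s+1)\to0.$$
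It is exact on global sections over $S$, so it induces a surjection $V_{s-2}\otimes\mathcal V_0\to V_{s-3}\otimes\mathcal V_1$. The kernel agrees with $E$ on $H^\circ$, hence everywhere.

The torus acts on $\xi$ and $\eta$ with weights $qt^{1/2}$ and $q^{-1}t^{1/2}$. Its fixed points on $X'$ are the monomial ideals of the partitions in the theorem. At such a point $\mathcal V_e$ has character $\chi_e$, so $E$ has character $t\chi$.

The cotangent space is the $\pm1$-invariant part of the cotangent space of the Hilbert scheme of the plane. By the usual arm and leg formula, it consists of two weights for each box of even hook length, as written in the denominator. By (1.1) and Proposition 2.2, the required series is $\sum_k(-1)^k\chi(X,\Lambda^kE\otimes L)$. The theorem now follows from equivariant localization. ∎

### 4.2. The lowest bands

**Exercise 4.1.** If $k\le s+1\le N$, then $C_k$ vanishes in degrees below $K_0$. If moreover $N=n(s+n)$, then the degree $K_0$ part of $C_2$ is $V_2$.

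*Proof of Corollary 1.3.* If $N\le s$, then $K_0=0$, and the degree zero part of (3.3) is $V_{s+3-N}\otimes\Lambda^{N-1}V_{s-1}$. The claim follows from (1.1).

Let $N\ge s+1$. The summand $j=s$ of (3.3) begins in degree $K_0$, where it equals $V_2\otimes A_{K_0}$. The other summands begin in higher degree. Since $C_2$ vanishes in degree $K_0-1$, the first two formulas follow from (1.1).

Finally, suppose that $s\ge2$ and that $n$ levels are filled. Then $C_3$ vanishes in degree $K_0-1$, so
$$\mathrm{gr}_{K_0+2}=A_{K_0+2}-(C_1)_{K_0+1}+V_2 .$$
If $n\ge2$, only the summand $j=s$ contributes to $(C_1)_{K_0+1}$, and it gives $V_4+V_2A_{K_0+1}$. If $n=1$, this summand gives $V_4$, and the summand $j=s-1$ gives $V_3V_{s-1}V_{s+2}$. ∎

### 4.3. The disk

*Proof of Theorem 1.4.* The polynomial $\sum_ix_i^a\partial_i^b\Delta$ is alternating, so it is a multiple of $\Delta$. Hence, for $b\geq 1$, the sum $\sum_ix_i^ay_i^b$ is the symbol of an operator which annihilates $\Delta$. This gives a surjection
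$$\operatorname{sgn}\otimes\mathcal R\twoheadrightarrow\bigoplus_KI_K/I_{K-1}.\tag{4.1}$$

Let $\mathcal P$ and $\mathcal B$ be the Procesi and tautological bundles on the Hilbert scheme of $N$ points in the plane. By [H], the bundles $\mathcal P\otimes\mathcal B^{\otimes k}$ have no higher cohomology. Moreover, $H^0(\mathcal P)=\mathbb C[x_1,\dots,y_N]$, and $H^0(\mathcal P\otimes\mathcal B)$ is generated over this ring by the monomial sections of $\mathcal B$.

The map $\mathcal B\to\mathcal O$, $\varphi\mapsto\operatorname{tr}(y\varphi)$, vanishes only at subschemes supported on the line $y=0$. These form a locus of dimension $N$, so the Koszul complex of this map is a resolution. After tensoring with $\mathcal P$ and taking sections, it resolves $\mathcal R$. By localization, the Frobenius series of $\mathcal R$ equals
$$\sum_\mu\frac{\widetilde H_\mu[X;q,t]\prod_{(a,b)\in\mu}(1-q^at^{b+1})}{\prod_{\square\in\mu}(1-q^{\mathrm{arm}+1}t^{-\mathrm{leg}})(1-q^{-\mathrm{arm}}t^{\mathrm{leg}+1})}.$$
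The product in the numerator is $\widetilde H_\mu[1-t]$. By the Cauchy identity for Macdonald polynomials [Hag], the sum is $\nabla e_N[X/(1-q)]$.

The $y_i$ are nilpotent in $\mathcal R$, so this series is polynomial in $t$, and we may set $t=1/q$. Only the partition without the box $(1,0)$ survives. It contributes
$$q^{-\binom N2}\,e_N[X/(1-q)].$$
This is the series of $\operatorname{sgn}\otimes\mathbb C[x_1,\dots,x_N]$, with the degree shifted by $\deg\Delta$. As $\bigcup I_K$ is the whole polynomial ring, the two sides of (4.1) have the same finite dimension in each total angular momentum. So (4.1) is an isomorphism.

By the definition of the symmetric functions $E_{N,k}$ in [GH], we have $e_N[X/(1-q)]=\sum_kE_{N,k}/(q;q)_k$. By [HMZ, CM], the function $\nabla E_{N,k}$ is the sum of $t^{\rm area}q^{\rm dinv}\mathsf F_{\rm ides}$ over the parking functions with $k$ returns. By [GH], its sign component is $(q;q)_k$ times the sum of the terms with $N_0=k$ in the last formula of the theorem.

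It remains to treat electrons. In the coordinate $x=u/v$, the spaces $F_K$ on the sphere increase with $s$, and their union is the space $F_K$ in the disk. We take the direct limit of (1.1). By the last part of Exercise 3.2, the image of $\partial$ becomes the span of the products $\big(\sum_iy_i\varphi(z_i)\big)\omega$ with $\omega$ alternating. The cokernel is the alternating part of $\mathcal R$. ∎

## 5. Proofs of the Exercises

*Proof of Exercise 2.1.* Let $\alpha_k$ and $\beta_l$ be the weights of $\lambda$ on $B_0$ and $B_1$. For $\tau\in\mathbb R$, put
$$a=\#\{\alpha_k>\tau\},\qquad b=\#\{\beta_l>\tau\},\qquad c=a-b.$$
We have
$$|R|_\lambda=2\sum_{k,l}|\alpha_k-\beta_l|+\sum_k|\alpha_k|,\qquad|\mathfrak g|_\lambda=\sum_{k<k'}|\alpha_k-\alpha_{k'}|+\sum_{l<l'}|\beta_l-\beta_{l'}|.$$
Writing each distance as an integral over $\tau$ gives
$$|R|_\lambda-2|\mathfrak g|_\lambda=\int2c(c-1)\,d\tau+\sum_k|\alpha_k|.$$
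The weights in question are at most $|\mathfrak g|_\lambda+\sum_{\alpha_k>0}\alpha_k+\langle\theta_s,\lambda\rangle$. So we must prove that the following quantity is positive:
$$\int2c(c-1)\,d\tau+\sum_{\alpha_k<0}|\alpha_k|+\rho\Big(\sum\alpha_k-\sum\beta_l\Big)-\langle\theta,\lambda\rangle .$$
The last term is positive by assumption. The others add up to
$$\int_{\tau>0}\big(2c(c-1)+\rho c\big)\,d\tau+\int_{\tau<0}\big(2c(c-1)+\rho(c-1)+N+1-a\big)\,d\tau .$$
Since $c$ is an integer and $0<\rho<1$, the first integrand is nonnegative, and so is the second when $c\ne0$. When $c=0$ we have $a=b\le N$, and the second integrand is at least $1-\rho$. ∎

*Proof of Exercise 2.3.* The map $H^\circ\to Y$ is birational, so the image of $H^\circ$ in $X'$ is dense and $X'\to Y$ is birational. The map from $H^\circ$ to the preimage of $Y^\circ$ in $X'$ is then proper and birational.

Both canonical bundles are trivial, so the Jacobian of this map is a regular function. It descends to the normal variety $Y^\circ$, where it is invertible outside codimension two, hence everywhere. The map is thus étale, and so an isomorphism.

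Finally, a symplectic resolution is semismall [K, Lemma 2.11]. This bounds the dimension of the fibers by $N$, and shows that the preimage of $Y\setminus Y^\circ$ has codimension at least two. ∎

*Proof of Exercise 3.2.* Let $\mathcal N$ be the kernel of the evaluation map $M_s\otimes\mathcal O_S\to\mathcal O(s)$. This map is surjective and $H^1(S,\mathcal O(s))=0$. So the ideal of the diagonal in $S\times S$, twisted by $\mathcal O(s)$ on the second factor, has derived direct image $\mathcal N$ on the first.

The map $S^N\to\mathbb P$ is affine. Projecting $S^N$ to its first factor and using the Künneth formula, we obtain
$$H^m(\mathbb P,\mathcal C)=H^m\big(S,\mathcal O(s+2)\otimes\Lambda^{N-1}\mathcal N\big).$$
Since $V_s$ already generates $\mathcal O(s)$, we have an exact sequence
$$0\to V_{s-1}\otimes\mathcal O(-1)\to\mathcal N\to M_s^{>0}\otimes\mathcal O\to0.$$
The above bundle is therefore filtered, with quotients
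$$\mathcal O(s+2-j)\otimes\Lambda^jV_{s-1}\otimes\Lambda^{N-1-j}M_s^{>0},\qquad 0\le j\le s.$$
These have no higher cohomology, which proves the first two claims.

On a chart, write a section as $\Phi=\sum_r\varphi_r(z_1)\,\omega_r(z_2,\dots,z_N)$ with $\omega_r$ alternating. Then
$$\Phi=\sum_r\varphi_r(z_1)\,(1\wedge\omega_r)(z_1,\dots,z_N),$$
because the additional terms on the right are the restrictions of $\Phi$ to $z_j=z_1$, up to sign. ∎

*Proof of Exercise 3.3.* We work on a chart. Regularity can be tested at the generic points of the diagonals, so consider the generic point of $x_1=x_2$, and let $\mathcal D$ be the ring of differential operators regular there. Use the coordinates $w=x_1-x_2$, $c=x_1+x_2$ and $x_3,\dots,x_N$.

Regard $Q$ as a row vector. The conditions defining $\mathcal E$ say that $Q\cdot\mathfrak M\subset\mathcal D$, where $\mathfrak M$ is the right $\mathcal D$-module generated by the columns $(\varphi(x_i))_i$ and $(\nabla_i)_i$. Let $e_k$ be the standard columns, and put $e_\pm=e_1\pm e_2$. The operators $\nabla_1+\nabla_2$ and $\nabla_k$ for $k\geq 3$ are regular, while $\frac12(\nabla_1-\nabla_2)$ differs from $\partial_w-1/w$ by a regular multiple of $w$. Hence
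$$\mathfrak M=e_+\mathcal D+e_-\mathfrak n+\sum_{k\ge3}e_k\mathcal D,\qquad\mathfrak n=w\mathcal D+(\partial_w-1/w)\mathcal D .$$

*Symbols lie in $\mathcal C$.* Let $Q$ have order $m$. The operators $Q_1+Q_2$ and $Q_k$ for $k\ge3$ are regular. The symbol of $Q^-=Q_1-Q_2$ becomes regular after multiplication by either $w$ or $y_1-y_2$, so it is regular. Hence all symbols are regular.

The symbol of $Q_1+Q_2$ vanishes at $z_1=z_2$ by antisymmetry. Expand $Q^-=\sum Q_\gamma\partial^\gamma$ in the derivatives along the coordinates other than $w$. Each $Q_\gamma\circ(\partial_w-1/w)$ is regular. For $|\gamma|=m$ the coefficient $Q_\gamma$ is a function, which must then vanish at $w=0$. So the symbol of $Q^-$ also vanishes at $z_1=z_2$, as required.

*Every section of $\mathcal C$ lifts.* We use the Lax matrix of the Calogero–Moser system [Mo]:
$$\mathbf L_{ii}=\partial_i,\qquad\mathbf L_{ij}=-\frac1{x_i-x_j}\quad(i\ne j).$$
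Its upper left $2\times2$ block acts by
$$e_+\mapsto e_+\partial_c+e_-(\partial_w-1/w),\qquad e_-\mapsto e_+(\partial_w+1/w)+e_-\partial_c .$$
We have $(\partial_w+1/w)\mathfrak n\subset\mathcal D$, since $(\partial_w+1/w)(\partial_w-1/w)=\partial_w^2$. The remaining entries of $\mathbf L$ are regular, and those which connect $e_-$ with $e_k$ for $k\geq 3$ are divisible by $w$. It follows that $\mathbf L\mathfrak M\subset\mathfrak M$.

The row $(x_1^a,\dots,x_N^a)$ maps $\mathfrak M$ into $\mathcal D$. So for any regular alternating operator $A$ with symbol $\omega$, the row
$$Q=A\circ(x_1^a,\dots,x_N^a)\,\mathbf L^b$$
is a section of $\mathcal E$. The symbol of $Q_1$ is $x_1^ay_1^b\,\omega$. By Exercise 3.2, these symbols span $\mathcal C$. ∎

*Proof of Exercise 4.1.* Fix points $z_1,\dots,z_k$ over distinct points of $\mathbb P^1$, and let $U\subset M_s$ be the space of sections vanishing at them. Since $k\le s+1$, the subspace $V_s$ surjects onto the sum of the $k$ fibers. Hence, for the filtration by degree, $\operatorname{gr}U$ is obtained from $M_s$ by removing $k$ dimensions from $V_s$.

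Every nonzero element of $\Lambda^{N-k}U$ therefore has a component of degree at least $K_0$. For $\Phi\in C_k$, the function $\Phi(z_1,\dots,z_k,\,\cdot\,)$ lies in $\Lambda^{N-k}U$. This proves the first claim.

Suppose now that $n$ levels are filled, and let $\omega$ be their Slater determinant. For $k=2$, the elements of $\Lambda^{N-2}U$ of degree at most $K_0$ are the multiples of $\omega(z_1,z_2,\,\cdot\,)\neq0$. So any $\Phi\in C_2$ of degree $K_0$ equals $g\cdot\omega$, where $g$ is an antisymmetric section of $\mathcal O(2)\boxtimes\mathcal O(2)$, regular for $p_1\ne p_2$. It has degree zero, so it does not depend on $y_1,y_2$.

Set $y_1=y_2=0$. Then $\Phi$ vanishes along $p_1=p_2$, while $\omega$ vanishes there to order exactly one, because $V_s$ separates tangent vectors. Hence $g$ is regular, and $g\in\Lambda^2V_2\cong V_2$. Conversely, every such product $g\cdot\omega$ lies in $C_2$. ∎
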